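\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rems}{Remarks}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Op}{Op}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bF}{\mathsf{F}}
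\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Steady three-dimensional rotational flows: existence without loss of derivatives near non-degenerate flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study steady flows $v=\nabla f\times\nabla g$ of an ideal fluid across the slab $D=(0,L)\times\RR^2$, periodic in the unbounded directions, with prescribed Bernoulli function and prescribed boundary values of $f$ and $g$. Buffoni and Wahl\'en, and later Buffoni and S\'er\'e, solved this problem near constant flows, with a loss of derivatives. We solve it near every smooth flow that crosses the slab and is non-degenerate in an explicit sense. This covers all irrotational flows and all parallel shear flows crossing the slab. The perturbation of the data need only be small in $C^{1+\alpha}$, for some $\alpha>0$, and the solution is then as regular as the data in the H\"older, Sobolev, $C^\infty$ and analytic classes. Non-degeneracy is also necessary for solvability with a Lipschitz bound, and the threshold of one derivative for the smallness is sharp: below it, there are small smooth data with no classical solution.
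\smallskip

\noindent
{\em Mathematics subject classification (AMS, 2020):}
35Q31, 76B03, 76B47, 35G60, 35B65, 76W05.
\end{abstract}

\section{Introduction}

Let $D=(0,L)\times\RR^2$ and $\sP=(0,L)\times(0,P_1)\times(0,P_2)$. We look for solutions of the steady Euler equation in $D$ that are described by two stream functions $\phi=(f,g)$:
\begin{equation}\label{eq:euler}
(v\cdot\nabla)v=-\nabla p,\qquad v=\nabla f\times\nabla g,\qquad p=H(f,g)-\tfrac12|v|^2 .
\end{equation}
Such a velocity field is automatically divergence free. The Bernoulli function $H$ is given, and so are the boundary values
\begin{equation}\label{eq:bc}
\phi(0,\cdot)=\phi_0,\qquad \phi(L,\cdot)=\phi_L .
\end{equation}
They fix the flux through $\partial D$ and the way in which stream lines connect its two components. This is the problem treated by Buffoni and Wahl\'en \cite{BuWa}.

Fix a $2\times2$ matrix $R$ with $\det R>0$, and let $\Gamma$ be the lattice generated by $R(P_1,0)^T$ and $R(0,P_2)^T$. We always assume that $\phi$, $\phi_0$ and $\phi_L$ differ from $R(y,z)^T$ by functions that are $(P_1,P_2)$-periodic in $(y,z)$, and that $H\in C^1(\RR^2)$ has a $\Gamma$-periodic gradient. By a \emph{solution} we mean a map $\phi\in C^1(\overline D)$ with $v\in W^{1,1}(\sP)$ that satisfies \eqref{eq:euler} almost everywhere. A \emph{reference flow} is a solution $\bar\phi\in C^\infty(\overline D)$, with Bernoulli function $\bar H\in C^\infty(\RR^2)$, such that $\bar v_1>0$ on $\overline D$. (The case $\bar v_1<0$ is obtained by exchanging $f$ and $g$.)

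Given a reference flow and a unit vector $n\in\RR^2$, define a vector field $N$ by
$$N\cdot\bar v=0,\qquad N\cdot\nabla\bar f=n_1,\qquad N\cdot\nabla\bar g=n_2 .$$
On each stream line, parametrized by the time $t$, consider the equation
\begin{equation}\label{eq:balloon}
\frac{d}{dt}\Big(|N|^2\frac{d\eta}{dt}\Big)+\frac{2}{|\bar v|^2}\big(N\cdot\nabla(\bar H\circ\bar\phi)\big)\big(N\cdot\nabla\bar p\big)\,\eta=0 .
\end{equation}
We call the reference flow \emph{non-degenerate} if the two following conditions hold.
\begin{description}
\item[(N1)] For every stream line and every $n$, the only solution of \eqref{eq:balloon} that vanishes at both ends is $\eta=0$.
\item[(N2)] The linearization of \eqref{eq:euler} with respect to $\phi$ at $\bar\phi$ has no non-trivial smooth periodic solution that vanishes on $\partial D$.
\end{description}
For non-integer $s$ we denote the H\"older class by $C^s$. The size of the perturbation of the data is measured by
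\begin{equation}\label{eq:delta}
\delta=\|\phi_0-\bar\phi(0,\cdot)\|_{C^{1+\alpha}}+\|\phi_L-\bar\phi(L,\cdot)\|_{C^{1+\alpha}}+\|\nabla H-\nabla\bar H\|_{C^{\alpha}} .
\end{equation}

\begin{thm}\label{thm:main}
Let $0<\alpha<1$ and let $(\bar\phi,\bar H)$ be a non-degenerate reference flow. There exist $\epsilon,\rho,C>0$ such that the following holds for all data $(\phi_0,\phi_L,H)$ with $\delta<\epsilon$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:euler}--\eqref{eq:bc} has exactly one solution with $\|\phi-\bar\phi\|_{C^{1+\alpha}(\overline D)}<\rho$. It satisfies $v_1>0$ and
\begin{equation}\label{eq:lip}
\|\phi-\bar\phi\|_{C^{1+\alpha}(\overline D)}\le C\delta .
\end{equation}
\item[(ii)] If $\phi_0$, $\phi_L$ and $H$ are of class $C^s$ for some non-integer $s>1$, or of class $H^s_{loc}$ for some $s>5/2$, or real analytic, then so is $\phi$, up to the boundary. In particular, $C^\infty$ data give a solution in $C^\infty(\overline D)$.
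\end{itemize}
\end{thm}

The second theorem shows that the hypotheses are the right ones.

\begin{thm}\label{thm:sharp}
Let $0<\alpha<1$ and let $(\bar\phi,\bar H)$ be any reference flow.
\begin{itemize}
\item[(i)] Suppose that there are $\epsilon,C>0$ such that all smooth data with $H=\bar H$ and $\delta<\epsilon$ admit a solution satisfying \eqref{eq:lip}. Then the reference flow is non-degenerate.
\item[(ii)] For $\bar\phi=(y,z)$ and $\bar H=0$, the property assumed in (i) is false if $\alpha$ is replaced by $0$ in \eqref{eq:delta} and \eqref{eq:lip}.
\item[(iii)] Let $s<2$. There are smooth data for which \eqref{eq:euler}--\eqref{eq:bc} has no solution at all in $C^2(\overline D)$, although $\phi_L=\bar\phi(L,\cdot)$, $H-\bar H$ is linear and arbitrarily small, and $\phi_0-\bar\phi(0,\cdot)$ is arbitrarily small in $C^\alpha\cap H^s$. The map $\phi_0$ is a homeomorphism, and its Jacobian is positive except at one point in each cell.
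\end{itemize}
\end{thm}

\begin{rems}$ $
\begin{itemize}
\item The two earlier existence results concern constant reference flows, which are non-degenerate. In \cite[Theorem 1.1]{BuWa}, the boundary values are traces of functions $(f_0,g_0)$ that are small in $H^{13+j}(\sP)$, $H$ is small in $C^{11+j}$, and the solution is in $H^{6+j}$. Buffoni and S\'er\'e \cite[Theorem 1]{BuSe} replaced these spaces by $H^7$, $C^6$ and $H^5$. From the same data, Theorem \ref{thm:main} gives solutions in $H^{11+j}$ and $H^6$ respectively, with no smallness of the higher norms.
\item Smallness of $(f_0,g_0)$ in $H^s(\sP)$, together with smallness of $\nabla H$ in $C^\alpha$, suffices for every $s>5/2$. By Theorem \ref{thm:sharp}(iii) and the trace theorem, it suffices for no $s<5/2$.
\item The number $\epsilon$ does not depend on $s$. This settles the question of $C^\infty$ solutions, which is left open in \cite{BuWa}. In the H\"older scale the regularity is optimal, since $\phi_0$ and $\phi_L$ are traces of $\phi$.
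\item Theorem \ref{thm:sharp}(iii) shows that existence fails for general large data. We do not decide whether it holds for all smooth data with \emph{strictly} positive flux. For constant $H$ this is a form of Parker's problem \cite{Pa}. Note also that Theorem \ref{thm:sharp}(i) concerns solvability with the bound \eqref{eq:lip}, not mere solvability.
\end{itemize}
\end{rems}

\begin{ex}
The claims made here are checked after Proposition \ref{prop:lin}.

(a) Every irrotational reference flow is non-degenerate. Any two smooth positive periodic functions with the same mean are the boundary values of $v_1$ for such a flow. Indeed, one solves a Neumann problem for the potential, applies the maximum principle to $v_1$, and obtains stream functions from the Appendix of \cite{BuWa}. Thus the fluxes may be arbitrarily far from constant.

(b) Every parallel flow $\bar v=(U(y,z),0,0)$, with $U>0$ smooth and periodic and $\bar p$ constant, is non-degenerate. Its vorticity may be arbitrarily large.

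(c) The flow $\bar f=y+\frac c2(x-\frac L2)^2$, $\bar g=z$, $\bar H=cf$, whose stream lines are parabolas, is non-degenerate if and only if $|c|L<2$.
\end{ex}

The proof takes $(x,f,g)$ as independent variables and treats $1/v_1$ as a separate unknown. Functions are measured by their regularity with respect to the label of the stream line, with values in $L^1$ along the stream line. In these spaces neither the equation nor its curl loses derivatives. Section \ref{sec:lin} shows that the linearization is an isomorphism. Section \ref{sec:ift} applies the ordinary implicit function theorem and derives all higher regularity from the invariance under translations of the label. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

Several of the ideas have a history. That Lagrangian variables remove the loss of derivatives, and that invariance then yields regularity, goes back to Ebin and Marsden \cite{EbMa} for the time-dependent Euler equation. The analytic version of the invariance argument is due to Angenent \cite{An}, and our dyadic version is close to the nonlinear interpolation of \cite{ABITZ}. Norms that are $L^1$ along trajectories are used for viscous flows in \cite{DaMu}. In magnetohydrostatics, \eqref{eq:balloon} is the well-known ballooning equation at marginal stability \cite{CHT,Ho}, whose link with the essential spectrum is studied in \cite{Ham}. Preston \cite{Pr} found a related criterion for conjugate points in the group of volume-preserving diffeomorphisms. Parker's problem has been studied perturbatively in \cite{vB}, and numerically in Lagrangian variables in \cite{ZHQB}.

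Other boundary conditions for steady rotational flows are treated by Alber \cite{Al}, who prescribes the normal vorticity at the entrance. The Grad--Rubin conditions, in which the whole field is given at the entrance, are treated in H\"older spaces by pseudo-differential methods in \cite{ASV}; see \cite{SV} for other domains. These works do not prescribe the exit points of the stream lines.

\section{Linearization}\label{sec:lin}

If $v_1>0$, then $\phi(x,\cdot)$ is a proper local diffeomorphism of $\RR^2$, so it has an inverse $X(x,\cdot)$. The map $\Theta(x,a)=(x,X(x,a))$ parametrizes the stream line with label $a$, and $X-R^{-1}a$ is a function on $[0,L]\times\TT$, where $\TT=\RR^2/\Gamma$. With $M=D_aX$, $w=X_x$ and $\sigma=\det M$, we have $v\circ\Theta=(1,w)/\sigma$.

\begin{notation}
From now on $\nabla$, $\Div$ and $\rot h=\partial_1h_2-\partial_2h_1$ act on the variable $a$, and $h^\perp=(-h_2,h_1)$. A prime on a function of $x$ denotes $\partial_x$. The spaces $L^1$ and $W^{j,1}$ refer to the interval $(0,L)$, and $\|\cdot\|$ is the $L^1$ norm. We write $Ih$ for the primitive of $h$ in $x$ that has mean zero. Integrals without a domain are over $(0,L)\times\TT$.
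\end{notation}

Put $m=M^Tw/\sigma$, $m_0=(1+|w|^2)/\sigma$ and $p=H-(1+|w|^2)/(2\sigma^2)$, and define
\begin{equation}\label{eq:E}
E\coloneqq\partial_xm-\nabla m_0+\sigma\nabla H=M^T\partial_x(w/\sigma)+\sigma\nabla p .
\end{equation}
The last expression is $\sigma M^T$ times the last two components of the residual of the Euler equation. That residual is always orthogonal to $v$, and $v_1\neq0$. Hence \eqref{eq:euler} is equivalent to
\begin{equation}\label{eq:lagr}
E=0,\qquad \det M-\sigma=0 .
\end{equation}
This equivalence holds when $X\in C^1$ and $w,\sigma$ are continuous with integrable first derivatives, that is, for solutions in our sense with $v_1>0$. We regard $X$ and $\sigma$ as independent unknowns.

In the rest of this section all coefficients belong to the reference flow, and we omit the bars. Let $S=M^TM/\sigma$ and $\Omega=\rot m$. For $\zeta$ with values in $\RR^2$ and scalar $\vartheta$, define
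$$
b=\begin{pmatrix}\vartheta\\ \zeta_x\end{pmatrix},\qquad
\begin{pmatrix}\beta_0\\ \beta\end{pmatrix}=Gb,\qquad
G=\begin{pmatrix}m_0&m^T\\ m&S\end{pmatrix}=\sigma^{-1}D\Theta^TD\Theta>0,
$$
$$
\varpi=\beta_0+\sigma\,\zeta\cdot\nabla H,\qquad
\ell=\Omega\zeta_x^\perp-\sigma\vartheta\nabla H+(\zeta\cdot\nabla H)\nabla\sigma-K\zeta,
$$
$$
\sL(\zeta,\vartheta)=\big(\beta_x-\nabla\varpi+\ell,\ \vartheta+\Div\zeta\big).
$$
Here $K\geq0$ is an auxiliary constant. It is zero except at one point in Section \ref{sec:sharp}. Let $\sJ\zeta$ be the first component of $\sL(\zeta,-\Div\zeta)$. It is the sum of $S\zeta_{xx}$ and of terms with at most one $x$-derivative. With $\vartheta_\zeta=-\Div\zeta$ and $b_\zeta=(\vartheta_\zeta,\zeta_x)$, set
\begin{multline*}
\sB(\zeta,\psi)=\int\Big\{b_\psi\cdot Gb_\zeta+\sigma(\vartheta_\psi\zeta+\vartheta_\zeta\psi)\cdot\nabla H-\Omega\,\zeta_x^\perp\cdot\psi\\
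-(\zeta\cdot\nabla H)(\psi\cdot\nabla\sigma)+K\zeta\cdot\psi\Big\}\,dx\,da .
\end{multline*}

\begin{prop}\label{prop:lin}$ $
\begin{itemize}
\item[(i)] Write the variations of $X$ and $\sigma$ as $M\zeta$ and $\zeta\cdot\nabla\sigma-\sigma\vartheta$. Then the linearization of $(E,\det M-\sigma)$ is $(h,\sigma q)$, where $(h,q)=\sL(\zeta,\vartheta)$ with $K=0$. In particular, (N2) says that $\sJ$ has no non-trivial smooth null function vanishing at $x=0,L$.
\item[(ii)] If $\zeta$ and $\psi$ are smooth and $\psi$ vanishes at $x=0,L$, then $\sB(\psi,\zeta)=\sB(\zeta,\psi)=-\int\psi\cdot\sJ\zeta$ and
\begin{equation}\label{eq:green}
\int\zeta\cdot\sJ\psi=\Big[\int_\TT\zeta\cdot S\psi_x\,da\Big]_{x=0}^{x=L}-\sB(\zeta,\psi).
\end{equation}
\item[(iii)] Fix $a$ and a unit vector $n$, and write $m_n=n\cdot m$, $S_{nn}=n\cdot Sn$, $H_n=n\cdot\nabla H$ and $\sigma_n=n\cdot\nabla\sigma$. For $K=0$, equation \eqref{eq:balloon} is equivalent to the system
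\begin{equation}\label{eq:bsys}
m_0\vartheta+m_n\eta'+\sigma H_n\eta=0,\qquad
(m_n\vartheta+S_{nn}\eta')'-\sigma H_n\vartheta+(\sigma_nH_n-K)\eta=0 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) The variations of $w$ and $M$ are $(\zeta\cdot\nabla)w+M\zeta_x$ and $(\zeta\cdot\nabla)M+MD\zeta$. Hence the variations of $\det M$, $m$ and $m_0$ are
$$
\Div(\sigma\zeta),\qquad \nabla(m\cdot\zeta)+\Omega\zeta^\perp+\beta,\qquad \zeta\cdot\nabla m_0+m\cdot\zeta_x+\beta_0 .
$$
We insert them into \eqref{eq:E} and use $m_x-\nabla m_0=-\sigma\nabla H$, together with its curl in the form
\begin{equation}\label{eq:Omega}
\Omega_x\zeta^\perp=(\zeta\cdot\nabla H)\nabla\sigma-(\zeta\cdot\nabla\sigma)\nabla H .
\end{equation}
This gives the stated formula. The corresponding variation of $\phi$ is $-\zeta\circ\Theta^{-1}$.

(ii) By \eqref{eq:Omega}, $\sB(\zeta,\psi)-\sB(\psi,\zeta)=-\int\partial_x(\Omega\,\zeta^\perp\cdot\psi)=0$. The rest is integration by parts, since $\vartheta_\psi=0$ at $x=0,L$.

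(iii) Eliminating $\vartheta$ gives
\begin{equation}\label{eq:bscalar}
\Big(\big(S_{nn}-\tfrac{m_n^2}{m_0}\big)\eta'\Big)'+H_n\Big(\sigma_n+\tfrac{\sigma^2H_n}{m_0}-\big(\tfrac{\sigma m_n}{m_0}\big)'\Big)\eta=K\eta .
\end{equation}
We have $N=\partial_n\Theta-(m_n/m_0)\partial_x\Theta$, so the first coefficient is $|N|^2/\sigma$. Moreover $m_0=\sigma|v|^2$, $m_n'=\partial_nm_0-\sigma H_n$ and $|v|^2=2(H-p)$. The factor multiplying $H_n\eta$ therefore equals $2\sigma|v|^{-2}(\partial_np-(m_n/m_0)\partial_xp)$. Since $dt=\sigma\,dx$, we obtain \eqref{eq:balloon}.
\end{proof}

We can now check the Example. In cases (a) and (b), (N1) holds because $H$ or $p$ is constant. In case (a), $\Omega=0$ and $\sB(\zeta,\zeta)=\int b\cdot Gb$. In case (b), $m=0$, $m_0=1/\sigma$ and $\nabla\sigma=-\sigma^3\nabla H$, so that $\sB(\zeta,\zeta)=\int(\sigma\varpi^2+\zeta_x\cdot S\zeta_x)$. Thus (N2) holds in both cases. In case (c), put $\xi=c(x-L/2)$. Then $\sigma=1$, $S=\Id$, $m=(-\xi,0)$, and for $\zeta$ vanishing at $x=0,L$,
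$$
\sB(\zeta,\zeta)=\int\frac{\varpi^2}{1+\xi^2}+\int Q(\zeta),\qquad
Q(\zeta)=(\zeta_2')^2+\frac{(\zeta_1')^2}{1+\xi^2}-\frac{2c^2\zeta_1^2}{(1+\xi^2)^2}.
$$
The quadratic form associated with \eqref{eq:bscalar} is $\int_0^LQ(\eta n)\,dx$. For $n=(1,0)$ the equation has the solution $1-\xi^2$. If $|c|L<2$ this solution is positive on $[0,L]$, so $\int_0^LQ\,dx$ is positive definite and both (N1) and (N2) hold. If $|c|L\geq2$, the first Dirichlet eigenvalue is non-positive for $n=(1,0)$ and positive for $n=(0,1)$. It then vanishes for some $n$, and (N1) fails.

We use the Besov spaces $B^s_r(\bE)=B^s_{r,r}(\TT;\bE)$ of functions of $a$ with values in a Banach space $\bE$, where $s\in\RR$ and $r\in\{1,2,\infty\}$. The facts we need about them are collected in the Appendix. In the linear theory, functions may be complex-valued.

\smallskip\noindent{\bf The spaces $\sU^s_r$.} They consist of the pairs $(\zeta,\vartheta)$ with
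$$\zeta\in B^{s+1}_r(W^{1,1}),\qquad(\vartheta,\zeta_x)\in B^{s+1}_r(L^1)\cap B^s_r(W^{1,1}).$$

\noindent{\bf The spaces $\sV^s_r$.} They consist of the pairs $(h,q)$ with
$$h\in B^s_r(L^1),\qquad \rot Ih\in B^s_r(L^1),\qquad q\in B^s_r(W^{1,1}).$$

Both carry their natural norms. The operator $\sL\colon\sU^s_r\to\sV^s_r$ is bounded, because the term $\nabla\varpi$ does not contribute to $\rot Ih$. The change of unknowns in Proposition \ref{prop:lin}(i) is an automorphism of $\sU^s_r$.

\begin{thm}\label{thm:iso}
Assume that $K=0$ and the reference flow is non-degenerate, or that $K$ is large enough. Then, for all $s$ and $r$, the map
$$(\zeta,\vartheta)\mapsto\big(\sL(\zeta,\vartheta),\,\zeta|_{x=0},\,\zeta|_{x=L}\big)$$
is an isomorphism from $\sU^s_r$ onto $\sV^s_r\times B^{s+1}_r\times B^{s+1}_r$.
\end{thm}

The proof rests on a study of the operator with coefficients frozen in $a$. For $k\in\RR^2$ with $\lambda=|k|\geq1$, let $e=k/\lambda$ and $n=e^\perp$. The subscripts $e$ and $n$ denote components in this basis, and we write $\zeta=\mu e+\eta n$. For $u=(\zeta,\vartheta)\in W^{2,1}\times W^{1,1}$, define
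\begin{equation}\label{eq:symbol}
P(a,k)u=(h_e,h_n,q)\coloneqq\big(\beta_e'-i\lambda\varpi+\ell_e,\ \ \beta_n'+\ell_n,\ \ \vartheta+i\lambda\mu\big),
\end{equation}
where the coefficients are evaluated at $(\cdot,a)$. We use the weighted norms
$$
\|u\|_\lambda=\|b'\|+\lambda\|b\|,\qquad
\|(h_e,h_n,q)\|_\lambda=\|h_e\|+\|h_n\|+\lambda\|Ih_n\|+\|q\|_{W^{1,1}} .
$$

\begin{prop}\label{prop:limit}
Consider sequences $a_j\to a_*$ and $k_j$ with $\lambda_j\to\infty$ and $n_j\to n_*$. Let $u_j$ satisfy $\zeta_j(0)=0$ and $\mu_j(L)=0$, and assume that
$$\|u_j\|_{\lambda_j}=O(1),\qquad \|P(a_j,k_j)u_j\|_{\lambda_j}\to0 .$$
Then, along a subsequence, $\lambda_j\eta_j$ converges in $L^1$ to a solution $\eta_*$ of \eqref{eq:bscalar} for $(a_*,n_*)$, with $\eta_*(0)=0$ and $\eta_*(L)=\lim\lambda_j\eta_j(L)$. If $\eta_*=0$, then $\|u_j\|_{\lambda_j}\to0$ along this subsequence.
\end{prop}

\begin{proof}
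We drop the index $j$.

\noindent{\bf First step: compactness.} We have $\|\zeta\|_{L^\infty}+\|\ell\|\lesssim\|b\|=O(1/\lambda)$. Thus $\lambda\zeta$ is bounded in $W^{1,1}$. So is $\lambda(\beta_n-Ih_n)$, whose derivative is $-\lambda\ell_n$. Moreover $\lambda Ih_n\to0$ and $i\lambda\mu=q-\vartheta\to0$ in $L^1$. Along a subsequence we therefore have
$$\lambda\mu\to0,\qquad\lambda\eta\to\eta_*,\qquad\lambda\beta_n\to\beta_*\qquad\text{in }L^1,$$
where $\eta_*$ and $\beta_*$ are bounded functions.

\noindent{\bf Second step: the elliptic part.} Eliminating $\eta'$ from $(\beta_0,\beta)=Gb$ gives
$$
\beta_0=g_0\vartheta+g_1\mu'+O(|\beta_n|),\qquad \beta_e=g_1\vartheta+g_2\mu'+O(|\beta_n|).
$$
The matrix of the $g_i$ is a Schur complement of $G$, so it is smooth and uniformly positive definite. Let $\varkappa=(g_0g_2-g_1^2)^{1/2}$ and $y_\pm=\beta_e\pm i\varkappa\vartheta$. From $\vartheta'=q'-i\lambda\mu'$ and $\beta_e'=i\lambda\varpi-\ell_e+h_e$ we obtain
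$$
y_\pm'=\lambda\,\frac{ig_1\pm\varkappa}{g_2}\,y_\pm+r_\pm,\qquad
|r_\pm|\lesssim r\coloneqq\lambda|\beta_n|+\lambda|\zeta|+|b|+|h_e|+|q'| .
$$
We integrate the equation for $y_-$ from $0$ and the one for $y_+$ from $L$. For some $c>0$,
\begin{align*}
|y_-(x)|&\le \ee^{-c\lambda x}|y_-(0)|+C\int_0^L\ee^{-c\lambda|x-t|}r(t)\,dt,\\
|y_+(x)|&\le \ee^{-c\lambda(L-x)}|y_+(L)|+C\int_0^L\ee^{-c\lambda|x-t|}r(t)\,dt .
\end{align*}
The sequence $r$ converges in $L^1$, so the integrals tend to zero uniformly in $x$. At both ends $\mu=0$, and hence $y_+-y_-=2i\varkappa q\to0$ there. It follows that $|y_-(0)|+|y_+(L)|\to0$. Thus $y_\pm$ and $\beta_e$ tend to zero uniformly, and $\|y_\pm'\|+\lambda\|y_\pm\|\lesssim\|r\|+o(1)$. Now $b$ is a linear combination of $y_+$, $y_-$ and $\beta_n$ with smooth coefficients, and $\|\beta_n'\|\to0$. Therefore
\begin{equation}\label{eq:ell}
\|u\|_\lambda\lesssim\lambda\|\beta_n\|+\lambda\|\zeta\|+o(1).
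\end{equation}

\noindent{\bf Third step: the limit.} The sequences $\lambda\varpi$ and $\lambda\mu'$ are bounded in $L^1$. For $\chi\in C^1[0,L]$, integration by parts gives
$$
\int_0^Li\lambda\varpi\chi\,dx=\int_0^L(\beta_e'+\ell_e-h_e)\chi\,dx\to0,\qquad
\int_0^L\lambda\mu'\chi\,dx=-\int_0^L\lambda\mu\chi'\,dx\to0 .
$$
So both sequences tend to zero weakly, as measures on the closed interval $[0,L]$, and $\lambda\beta_0\rightharpoonup-\sigma H_n\eta_*$ in the same sense. The pair $(\vartheta,\eta')$ is a linear combination of $\beta_0$, $\beta_n$ and $\mu'$, with uniformly convergent coefficients. Hence $\lambda\vartheta$ and $\lambda\eta'$ converge, as measures on $[0,L]$, to bounded functions $\vartheta_*$ and $\eta_*'$. In particular no mass concentrates at the ends, so $\eta_*$ is Lipschitz and has the stated boundary values.

The limit of $\lambda\varpi$ gives the first equation in \eqref{eq:bsys}. We also have $\beta_*=m_n\vartheta_*+S_{nn}\eta_*'$ and $n\cdot\zeta_x^\perp=\mu'$, so the limit of $\lambda(\beta_n-Ih_n)'+\lambda\ell_n=0$ gives the second one. Finally, if $\eta_*=0$, then $\vartheta_*=\beta_*=0$, and \eqref{eq:ell} shows that $\|u\|_\lambda\to0$.
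\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Under either hypothesis, \eqref{eq:bscalar} and $\sJ\zeta=0$ have no non-trivial smooth solutions vanishing at $x=0,L$. For large $K$ this follows from the positivity of the corresponding quadratic forms. After subtracting a function $\zeta$ that is affine in $x$, we may assume that the boundary values are zero. Let
$$\bF=\{(\zeta,\vartheta)\in W^{2,1}\times W^{1,1}:\zeta(0)=\zeta(L)=0\},\qquad \bE=L^1\times L^1\times W^{1,1}.$$
We write $\bF_\bullet$ and $\bE_\bullet$ for these spaces equipped with the families of norms $\|\cdot\|_\lambda$. In the notation of the Appendix, we must show that $\sL\colon B^s_r(\bF_\bullet)\to\sV^s_r$ is bijective.

\noindent{\bf First step: a parametrix.} By Proposition \ref{prop:limit} and contradiction, there are $\lambda_0$ and $C$ such that $\|u\|_\lambda\le C\|P(a,k)u\|_\lambda$ for all $u\in\bF$, $a\in\TT$ and $|k|\geq\lambda_0$. Once $\vartheta$ is eliminated, \eqref{eq:symbol} is a Dirichlet problem for a second-order system of ordinary differential equations with invertible leading coefficient. So $P(a,k)\colon\bF\to\bE$ is bijective for these $k$. Inspection of \eqref{eq:symbol} shows that $P$ satisfies the estimates \eqref{eq:symb} with $\nu=0$ for $|k|\geq1$. Let $\chi(k)$ be smooth, equal to $0$ for $|k|\le\lambda_0$ and to $1$ for large $|k|$. Differentiating the inverse, we see that $\chi P^{-1}$ is a symbol of order $0$ from $\bE_\bullet$ to $\bF_\bullet$.

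For $(h,q)\in\sV^s_r$ and $k\neq0$, let $\widehat F(k)=(e\cdot\widehat h(k),\,n\cdot\widehat h(k),\,\widehat q(k))$, and put $\widehat F(0)=0$. The Fourier coefficient of $\rot Ih$ is $i\lambda\,n\cdot I\widehat h(k)$, so $F\in B^s_r(\bE_\bullet)$ by Proposition \ref{prop:psido}. Therefore
$$\sR(h,q)=\sum_k\ee^{ik\cdot a}U(a,k),\qquad U(a,k)=\chi(k)P(a,k)^{-1}\widehat F(k),$$
defines a bounded operator $\sV^s_r\to B^s_r(\bF_\bullet)$. Denote by $\zeta_U,\beta_U,\varpi_U,\ell_U$ the quantities formed from $U(a,k)$. Then $\sL\sR=\Id-\sT$, where
$$
\sT(h,q)=\sum_k\ee^{ik\cdot a}\Big((1-\chi(k))(\widehat h(k),\widehat q(k))+(\nabla\varpi_U,-\Div\zeta_U)\Big).
$$
As functions of $\widehat F(k)$, the terms $\nabla\varpi_U$ and $\Div\zeta_U$ are given by symbols of order $-1$, with values in $L^1$ and $W^{1,1}$ respectively. The first component of $PU=\chi\widehat F$ does not depend on $a$, and so
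$$I\nabla\varpi_U=(i\lambda)^{-1}\nabla I\big(e\cdot(\beta_U'+\ell_U)\big).$$
This is given by a symbol of order $-2$ with values in $L^1$. Hence $\sT\colon\sV^s_r\to\sV^{s+1}_r$ is bounded for all $s$.

\noindent{\bf Second step: the range is closed.} Let $\sR_0(h,q)=(\zeta,q)$, where $\zeta$ solves $(mq+S\zeta_x)_x=h$ with $\zeta(0)=\zeta(L)=0$, for each $a$ separately. Then $\sR_0$ maps $B^{s+1}_r(L^1\times W^{1,1})$ into $B^s_r(\bF_\bullet)$. Moreover $\sL\sR_0=\Id-\sT_0$, where
$$\sT_0(h,q)=(\nabla\varpi-\ell,-\Div\zeta),\qquad \sT_0\colon B^{t+1}_r(L^1\times W^{1,1})\to B^{t}_r(W^{1,1}\times W^{2,1})$$
for every $t$. Consequently
$$\sL\big(\sR(\Id+\sT+\sT^2)+\sR_0\sT^3\big)=\Id-\sT_0\sT^3 .$$
The operator $\sT_0\sT^3$ maps $\sV^s_r$ into $B^{s+2}_r(W^{1,1}\times W^{2,1})$, which embeds compactly in $B^{s+1}_r(L^1\times W^{1,1})\subset\sV^s_r$. So the range of $\sL$ contains a closed subspace of finite codimension, and is closed.

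\noindent{\bf Third step: surjectivity.} Let $\Lambda$ be a bounded functional on $\sV^s_r$ that vanishes on the range. Then $\Lambda=\Lambda\circ\sT^j$ for all $j$, so $\Lambda$ is continuous for the norm of each $\sV^{s-j}_r$. Testing on single Fourier modes, we find that $\Lambda(h,0)=\int\zeta^*\cdot h$ for smooth $h$, where $\zeta^*$ and all its $a$-derivatives are bounded functions. Thus $\int\zeta^*\cdot\sJ\psi=0$ for all smooth $\psi$ vanishing at $x=0,L$.

By Proposition \ref{prop:lin}(ii), $\sJ\zeta^*=0$ in the sense of distributions. This gives $\zeta^*_{xx}=\partial_xz_1+z_0$, where $z_0$ and $z_1$ are combinations of $\zeta^*$ and its $a$-derivatives with smooth coefficients. By induction on the number of $x$-derivatives, $\zeta^*$ is smooth up to the boundary. Now \eqref{eq:green} shows that $\zeta^*$ vanishes at $x=0,L$, and hence $\zeta^*=0$.

For smooth $q$, the second component of $\sL(0,q)$ is $q$ and the first is smooth. So $\Lambda$ vanishes on all smooth pairs. These are dense in $\sV^s_r$ for the norm of $\sV^{s-1}_r$, and we conclude that $\Lambda=0$.

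\noindent{\bf Last step: injectivity.} Let $\sL(\zeta,\vartheta)=0$ with $(\zeta,\vartheta)\in B^s_r(\bF_\bullet)$, so that $\sJ\zeta=0$. Given a smooth $h$, the previous step provides a solution of $\sJ\psi=h$ in $B^t_r(W^{2,1})$ that vanishes at $x=0,L$, with $t$ as large as we wish. Proposition \ref{prop:lin}(ii) extends to such pairs $\zeta,\psi$ by approximation, and gives $\langle\zeta,h\rangle=\langle\sJ\zeta,\psi\rangle=0$. Hence $\zeta=0$ and $\vartheta=0$.
\end{proof}

\section{A solution by the implicit function theorem}\label{sec:ift}

In this section the reference flow is non-degenerate, $K=0$, and bars are restored. Let $X_0$ and $X_L$ be the inverses of $\phi_0$ and $\phi_L$. If a diffeomorphism $\Psi$ is close in $C^{1+\alpha}$ to a fixed smooth one $\bar\Psi$, then
\begin{equation}\label{eq:inv}
\|\Psi^{-1}-\bar\Psi^{-1}\|_{C^{1+\alpha}}\lesssim\|\Psi-\bar\Psi\|_{C^{1+\alpha}},
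\end{equation}
because $\Psi^{-1}-\bar\Psi^{-1}=(\bar\Psi^{-1}\circ\bar\Psi-\bar\Psi^{-1}\circ\Psi)\circ\Psi^{-1}$. We apply this to $\phi_0$, $\phi_L$, $\Theta$ and $\Theta^{-1}$.

\smallskip\noindent{\bf The spaces $\sW^s_r$.} They consist of the triples in $B^{s+1}_r\times B^{s+1}_r\times B^s_r$ whose last entry is a curl-free vector field.
\smallskip

The data $d=(X_0,X_L,\nabla H)$ satisfy $\|d-\bar d\|_{\sW^\alpha_\infty}\lesssim\delta$. For $u=(X,\sigma)$, define
$$\sF(u,d)=\big(E,\ \det M-\sigma,\ X|_{x=0}-X_0,\ X|_{x=L}-X_L\big).$$

\begin{prop}\label{prop:ift}
Near $(\bar u,\bar d)$ in $(\bar u+\sU^\alpha_\infty)\times(\bar d+\sW^\alpha_\infty)$, the zero set of $\sF$ is the graph of an analytic map $u=\sS(d)$. For $r\in\{2,\infty\}$, the derivative $D\sS(d)$ extends to a bounded operator $\sW^0_r\to\sU^0_r$ that depends analytically on $d$ near $\bar d$. Moreover, if $\rho$ and $\delta$ are small enough, every solution of \eqref{eq:euler}--\eqref{eq:bc} with $\|\phi-\bar\phi\|_{C^{1+\alpha}}<\rho$ is the one given by $\sS(d)$.
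\end{prop}

\begin{proof}
{\bf First step: existence.} Let $\{\varphi,\psi\}=\partial_1\varphi\,\partial_2\psi-\partial_2\varphi\,\partial_1\psi$. From \eqref{eq:E} we get
\begin{equation}\label{eq:cauchy}
\rot IE=\rot m-\frac1L\int_0^L\rot m\,dx+I\{\sigma,H\},\qquad \rot m=\sum_{i=1}^2\{w_i/\sigma,X_i\}.
\end{equation}
No second derivative of $X$ or $H$ with respect to $a$ appears here. The $\sV^s_r$ norm of $(E,\det M-\sigma)$ is therefore controlled by the $B^s_r(L^1)$ norms of the five expressions
$$E,\qquad\rot m,\qquad\{\sigma,H\},\qquad\det M-\sigma,\qquad\cof M:Dw-\sigma_x .$$
Using the last form of $E$ in \eqref{eq:E}, we see that each of them can be written as
\begin{equation}\label{eq:quasi}
A(V)Y+A_0(V),\qquad V=(M,w,\sigma,\nabla H),\qquad Y=(\partial_x,\nabla)(w,\sigma),
\end{equation}
where $A$ and $A_0$ are polynomials in $V$ and $1/\sigma$. Here $V$ belongs to the Banach algebra $\sA=B^\alpha_\infty(C[0,L])$, and $Y$ belongs to $B^\alpha_\infty(L^1)$, which is a module over $\sA$. Hence $\sF$ is analytic, with values in $\sV^\alpha_\infty\times B^{1+\alpha}_\infty\times B^{1+\alpha}_\infty$. By Proposition \ref{prop:lin}(i) and Theorem \ref{thm:iso}, $D_u\sF(\bar u,\bar d)$ is an isomorphism. The analytic implicit function theorem gives $\sS$.

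\noindent{\bf Second step: the derivative.} The derivative of \eqref{eq:quasi} in the direction $(\dot V,\dot Y)$ is
\begin{equation}\label{eq:dquasi}
A(V)\dot Y+(DA(V)\dot V)Y+DA_0(V)\dot V .
\end{equation}
If $(\dot u,\dot d)\in\sU^s_r\times\sW^s_r$, then $\dot V\in B^s_r(C[0,L])$ and $\dot Y\in B^s_r(L^1)$. For $|s|<\alpha$, Proposition \ref{prop:prod} bounds \eqref{eq:dquasi} in $B^s_r(L^1)$. The differentiated form of \eqref{eq:cauchy} remains valid by approximation. Taking $s=0$, we see that $D\sF(u,d)$ extends to a bounded operator from $\sU^0_r\times\sW^0_r$ to $\sV^0_r\times B^1_r\times B^1_r$, which depends analytically on $(u,d)$. By Theorem \ref{thm:iso}, $D_u\sF$ is invertible in these spaces at $(\bar u,\bar d)$, and hence nearby. The claim follows from $D\sS=-(D_u\sF)^{-1}D_d\sF$.

\noindent{\bf Third step: uniqueness.} Let $u=\sS(d)$, and let $\widetilde u$ correspond to a solution with the same data that is $\rho$-close to $\bar\phi$. By \eqref{eq:inv}, $\|\widetilde V-\bar V\|_\sA\lesssim\rho+\delta$. Since $\widetilde v\in W^{1,1}(\sP)$, we have $\widetilde Y\in L^1(\TT;L^1)$. It follows that $\widetilde u-u\in\sU^s_1$ for $s=-\alpha/2$. The difference of the expressions \eqref{eq:quasi} for $\widetilde u$ and $u$ is
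$$A(\widetilde V)(\widetilde Y-Y)+(A(\widetilde V)-A(V))Y+A_0(\widetilde V)-A_0(V).$$
Compare it with \eqref{eq:dquasi}, evaluated at $(\bar V,\bar Y)$ in the direction $(\widetilde V-V,\widetilde Y-Y)$. By Proposition \ref{prop:prod}, the two differ in $B^s_1(L^1)$ by at most
$$C\Big(\|\widetilde V-\bar V\|_\sA+\|V-\bar V\|_\sA+\|Y-\bar Y\|_{B^\alpha_\infty(L^1)}\Big)\|\widetilde u-u\|_{\sU^s_1}.$$
Both $u$ and $\widetilde u$ satisfy \eqref{eq:lagr}, with the same boundary values. Theorem \ref{thm:iso} therefore gives
$$\|\widetilde u-u\|_{\sU^s_1}\le C(\rho+\delta)\|\widetilde u-u\|_{\sU^s_1},$$
and so $\widetilde u=u$ if $\rho$ and $\delta$ are small.
\end{proof}

Let $T_t$ denote the translation $a\mapsto a+t$, acting on functions. It commutes with $\sF$ and preserves all norms. Since $\bar u$ and $\bar d$ are smooth, $T_tu$ and $T_td$ stay near $\bar u$ and $\bar d$ for small $t$. Local uniqueness then gives
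\begin{equation}\label{eq:equiv}
T_t\sS(d)=\sS(T_td)\qquad\text{for small }t\in\RR^2 .
\end{equation}

\begin{prop}\label{prop:tang}
There is a neighborhood of $\bar d$ in $\bar d+\sW^\alpha_\infty$ on which
$$\|\sS(d)-\bar u\|_{\sU^s_r}\le C_s\|d-\bar d\|_{\sW^s_r}$$
for all $s>0$ and $r\in\{2,\infty\}$. The neighborhood does not depend on $s$.
\end{prop}

\begin{proof}
Fix a ball around $\bar d$ on which $D\sS$, as a map into the operators $\sW^0_r\to\sU^0_r$, has bounded derivatives of every order. Such a ball exists by analyticity. Let $\Delta_j$, $j\geq0$, be the Littlewood--Paley blocks, and put $z_j=\Delta_j(d-\bar d)$ and $d_j=\bar d+\sum_{i<j}z_i$. The partial sums are uniformly bounded operators on $\sW^\alpha_\infty$. So, if $d$ is close enough to $\bar d$, all the $d_j$ lie in the concentric ball of half the radius. Since $d_j\to d$ in $\sW^0_r$, we have
$$\sS(d)-\bar u=\sum_{j\geq0}u_j\quad\text{in }\sU^0_r,\qquad u_j=\sS(d_{j+1})-\sS(d_j).$$
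By \eqref{eq:equiv}, for small $t$,
$$T_tu_j=\int_0^1D\sS\big(T_t(d_j+\theta z_j)\big)\,T_tz_j\,d\theta .$$
By Bernstein's inequality, the $t$-derivatives of order $i\geq1$ of $T_t(d_j+\theta z_j)$ are $O(2^{ij})$ in $\sW^\alpha_\infty$, and those of $T_tz_j$ are $O(2^{ij}\|z_j\|_{\sW^0_r})$ in $\sW^0_r$. Differentiating at $t=0$, we obtain $\|\partial_a^\gamma u_j\|_{\sU^0_r}\le C_\gamma2^{j|\gamma|}\|z_j\|_{\sW^0_r}$ for every $\gamma$. Hence, for any integer $J>s$,
$$2^{ls}\|\Delta_lu_j\|_{\sU^0_r}\le C_J\,2^{(l-j)s}\min\big(1,2^{(j-l)J}\big)\,2^{js}\|z_j\|_{\sW^0_r}.$$
The factor depending on $l-j$ is summable, and Young's inequality in $\ell^r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(X,\sigma)=\sS(d)$. Then $X$ is of class $C^1$, $\det M=\sigma>0$, and $w,\sigma$ have integrable first derivatives. So the inverse $\phi(x,\cdot)$ of $X(x,\cdot)$ is a solution of \eqref{eq:euler}--\eqref{eq:bc} with $v_1>0$. Uniqueness is part of Proposition \ref{prop:ift}. It remains to obtain regularity in $x$.

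\noindent{\bf First step: an evolution equation.} Let $W=(M,w/\sigma)$, and write $H=c\cdot a+H_0$, where $H_0$ is periodic and, without loss of generality, has mean zero. We have $\partial_xM=Dw$ and, by \eqref{eq:E}, $\partial_x(w/\sigma)=-(\cof M)\nabla p$. The rows of $\cof M$ are divergence free and $\sigma=\det M$. Hence
\begin{equation}\label{eq:evol}
\partial_xW=\Div\Phi(W,H_0)+\Phi_0(W,c),
\end{equation}
where $\Phi$ and $\Phi_0$ are analytic on the set $\det M>0$.

\noindent{\bf Second step: the estimate.} If $z$ is bounded in $L^\infty(0,L;C^\theta)$, with $0<\theta<1$, and $z_x$ is bounded in $L^\infty(0,L;B^{\theta-1}_\infty)$, then
\begin{equation}\label{eq:holder}
|z(x,a)-z(\widetilde x,a)|\lesssim\sum_j\min\big(2^{-j\theta},|x-\widetilde x|\,2^{j(1-\theta)}\big)\lesssim|x-\widetilde x|^\theta .
\end{equation}
We have $\|u-\bar u\|_{\sU^\alpha_\infty}\lesssim\delta$, so $W-\bar W$ is $O(\delta)$ in $L^\infty(0,L;C^\alpha)$. By \eqref{eq:evol}, its $x$-derivative is $O(\delta)$ in $L^\infty(0,L;B^{\alpha-1}_\infty)$. Thus $X-\bar X$ is $O(\delta)$ in $C^{1+\alpha}([0,L]\times\TT)$, and \eqref{eq:lip} follows from \eqref{eq:inv}. We take $\epsilon$ so small that $C\epsilon<\rho$.

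\noindent{\bf Third step: H\"older and Sobolev regularity.} Let the data be of class $C^s$ (then $r=\infty$) or $H^s$ (then $r=2$), and put $t=s-1$. The inverse of a $C^1$ diffeomorphism of class $C^s$ is of class $C^s$. In dimensions two and three the same holds for $H^s$ with $s>5/2$; see \cite{IKT}. Hence $d-\bar d\in\sW^t_r$, and Proposition \ref{prop:tang} gives $W\in L^\infty(0,L;B^t_r)$.

For integers $j\le t$, induction using \eqref{eq:evol} shows that $\partial_x^jW$, $\partial_x^j\Phi$ and $\partial_x^j\Phi_0$ are sums of terms of the following form: a smooth function of $(W,H_0)$, multiplied by $a$-derivatives of $(W,H_0)$ of total order at most $j$. On $\TT$ we have $B^{t-i}_r\cdot B^{t-j}_r\subset B^{t-i-j}_r$ for $i+j\le t$, since $t$ is not an integer when $r=\infty$, and $t>1$ when $r=2$. So these terms lie in $L^\infty(0,L;B^{t-j}_r)$. One more use of \eqref{eq:evol} gives
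$$\partial_x^jW\in L^\infty(0,L;B^{t-j}_r)\qquad\text{for }0\le j\le\lfloor t\rfloor+1 .$$
For $r=\infty$, we apply \eqref{eq:holder} to the derivatives of order $\lfloor t\rfloor$ and find that $W\in C^t$ in all variables. For $r=2$, we apply the interpolation inequality on $(0,L)$ to each Fourier coefficient and find that $W\in H^t$ in all variables. Thus $\Theta$, and with it $\phi$, is of class $C^s$ or $H^s$.

\noindent{\bf Last step: analyticity.} If the data are real analytic, then $t\mapsto T_td$ is analytic near $0$ with values in $\bar d+\sW^\alpha_\infty$. By \eqref{eq:equiv}, so is $t\mapsto T_tu$ with values in $\bar u+\sU^\alpha_\infty$. Hence $W$ is a continuous function of $x$ with values in the bounded holomorphic functions on a fixed complex strip around $\TT$. For each $x_0\in[0,L]$, the Cauchy--Kovalevskaya theorem gives an analytic solution of \eqref{eq:evol} near $x=x_0$ with the same values at $x_0$. Solutions that are continuous in $x$ and holomorphic in a strip are unique \cite{Ni}, so it coincides with $W$. Thus $\Theta$ and $\phi$ are analytic.
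\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Unless stated otherwise, $K=0$. After the first step we omit the bars again.

\noindent{\bf First step: a linear estimate.} Let $\gamma=(\gamma_0,\gamma_L)$ be smooth on $\TT$. We apply the hypothesis to the data whose inverses are $\bar X+t\bar M\gamma$ at $x=0,L$. By \eqref{eq:inv}, the solutions satisfy $\|X^t-\bar X\|_{C^{1+\alpha}}\le Ct\|\gamma\|_{C^{1+\alpha}}$ for small $t>0$. Along a sequence $t\to0$, the quotient $(X^t-\bar X)/t$ converges in $C^1$ to some $\bar M\zeta$. The first form of $E$ in \eqref{eq:E} is in divergence form, so we can pass to the limit and get
\begin{equation}\label{eq:linest}
\sJ\zeta=0\text{ weakly},\qquad\zeta|_{x=0,L}=\gamma,\qquad\|\zeta\|_{C^{1+\alpha}}\le C\|\gamma\|_{C^{1+\alpha}} .
\end{equation}
By linearity, such a $\zeta$ also exists for complex $\gamma$.

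Now take $K$ so large that Theorem \ref{thm:iso} applies and $\sB$ is positive definite on functions vanishing at $x=0,L$. The pair $(-K\zeta,0)$ lies in $\sV^\alpha_\infty$. Let $(\widetilde\zeta,\widetilde\vartheta)\in\sU^\alpha_\infty$ be its preimage under $\sL$ (with this $K$), with boundary values $\gamma$. Then $\widetilde\zeta-\zeta$ is a weak $C^1$ solution of the homogeneous problem for this $K$, so it vanishes. Hence
\begin{equation}\label{eq:linestU}
\|(\zeta,-\Div\zeta)\|_{\sU^\alpha_\infty}\le C\|\gamma\|_{C^{1+\alpha}} .
\end{equation}

\noindent{\bf Second step: condition (N2).} Let $\psi$ be smooth, with $\sJ\psi=0$ and $\psi=0$ at $x=0,L$. Formula \eqref{eq:green} extends to $\zeta\in C^1$, and $\sB(\zeta,\psi)=0$ for $\zeta$ as in \eqref{eq:linest}. Since $\gamma$ is arbitrary, $\psi_x=0$ at $x=0,L$. By the equation, $\psi$ vanishes there to infinite order.

Let $Z=(\beta_0,\beta)=Gb_\psi$, and let $\partial$ denote differentiation in $(x,a)$. The field $b_\psi=G^{-1}Z$ is divergence free in $(x,a)$, and the curl of $Z$ is given by
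$$
\beta_x-\nabla\beta_0=\nabla(\sigma\psi\cdot\nabla H)-\ell,\qquad\rot\beta=-\int_0^x\rot\ell\,dx,\qquad\text{where }\psi=\int_0^x\psi_x\,dx .
$$
Consider the elliptic operator $\mathcal E=\sum(G^{-1})_{ij}\partial_i\partial_j$. We write
$$\mathcal EZ_l=\sum(G^{-1})_{ij}\big(\partial_i(\partial_jZ_l-\partial_lZ_j)+\partial_l\partial_iZ_j\big)$$
and use the curl in the first term and the divergence in the second. This gives
\begin{equation}\label{eq:ucp}
|\mathcal EZ|\lesssim|Z|+|\partial Z|+\int_0^x\big(|Z|+|\partial Z|+|\partial^2Z|\big)\,dx .
\end{equation}
Let $\varphi=\ee^{-\nu x}$ with $\nu$ large. The classical Carleman estimate for second-order elliptic operators \cite[Theorems 8.3.1 and 8.6.3]{Hor}, combined with a partition of unity in $a$, states that
$$\sum_{j=0}^2\lambda^{3-2j}\|\ee^{\lambda\varphi}\partial^jZ\|_{L^2}^2\le C\|\ee^{\lambda\varphi}\mathcal EZ\|_{L^2}^2$$
for all large $\lambda$. Since $\varphi'\le-c<0$, we also have $\|\ee^{\lambda\varphi}\int_0^xz\,dx\|_{L^2}\le(c\lambda)^{-1}\|\ee^{\lambda\varphi}z\|_{L^2}$. For large $\lambda$, every term coming from \eqref{eq:ucp} is therefore absorbed by the left-hand side. Thus $Z=0$ and $\psi=0$.

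\noindent{\bf Third step: condition (N1).} Fix $a_*$ and a unit vector $n_*$. Let $k$ tend to infinity in the dual lattice of $\Gamma$ in such a way that $n=k^\perp/\lambda\to n_*$. Take
$$\gamma_0=0,\qquad\gamma_L=\lambda^{-1-\alpha}\ee^{ik\cdot a}n .$$
By \eqref{eq:linestU}, the corresponding pairs $u=(\zeta,-\Div\zeta)$ are bounded in $\sU^\alpha_\infty$. Let $\chi\geq0$ be smooth, with integral $1$ and support in the disc of radius $\kappa$ around $a_*$, and put
$$\langle z\rangle=\lambda^\alpha\int_\TT\chi\,\ee^{-ik\cdot a}z\,da,\qquad U=\langle u\rangle .$$
The first component of $U$ equals $0$ at $x=0$ and $n/\lambda$ at $x=L$.

Suppose that $z$ is bounded in $B^t_\infty(\bE)$ for some Banach space $\bE$, and that $\chi_1$ is a fixed smooth function, possibly operator-valued. Then
\begin{equation}\label{eq:loc}
\limsup_{\lambda\to\infty}\ \lambda^t\Big\|\int_\TT\chi_1\ee^{-ik\cdot a}z\,da\Big\|_\bE\le C\|\chi_1\|_{L^1(\TT)},
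\end{equation}
with $C$ independent of $\chi_1$. Indeed, the blocks $\Delta_jz$ with $2^j$ not comparable to $\lambda$ contribute $O(\lambda^{-\infty})$. In particular $\limsup\|U\|_\lambda\le C$, uniformly in $\kappa$.

We apply $\langle\cdot\rangle$ to the equations
$$\beta_x-\nabla\varpi+\ell=0,\qquad\rot I(\beta_x+\ell)=0,\qquad\vartheta+\Div\zeta=0$$
and integrate by parts in $a$. The functions $\varpi$ and $I(\beta_x+\ell)$ are bounded in $B^{1+\alpha}_\infty(L^1)$, and $\zeta$ is bounded in $B^{1+\alpha}_\infty(W^{1,1})$. So the terms containing $\nabla\chi$ are $O(1/\lambda)$ in $L^1$, $L^1$ and $W^{1,1}$ respectively. By \eqref{eq:loc}, replacing the coefficients by their values at $a_*$ produces errors of size at most $C\kappa+o(1)$. Hence
$$\limsup_{\lambda\to\infty}\|P(a_*,k)U\|_\lambda\le C\kappa .$$
We let $\kappa\to0$ and apply Proposition \ref{prop:limit} to a diagonal sequence. It yields a solution of \eqref{eq:bscalar} with $\eta(0)=0$ and $\eta(L)=1$. The solutions that vanish at $0$ form a one-dimensional space, so (N1) holds.
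\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Here $\sJ\zeta=\zeta_{xx}+\nabla\Div\zeta$. Suppose that the property holds with $\alpha=0$. We argue as for \eqref{eq:linest}, now with weak-$*$ limits in $W^{1,\infty}$; the nonlinear terms are $O(t^2)$ in $L^\infty$. This gives solutions of $\sJ\zeta=0$ with boundary values $\gamma$ and $\|\zeta\|_{W^{1,\infty}}\le C\|\gamma\|_{C^1}$. They are unique, since $\sB(\zeta,\zeta)=\int|\zeta_x|^2+(\Div\zeta)^2$. With $\omega=2\pi/P_1$, the function
$$\zeta=\Big(\sum_{j=1}^J\frac{\cos(j\omega a_1)}{j^2}\,\frac{\sinh(j\omega(L-x))}{\sinh(j\omega L)},\ 0\Big)$$
is such a solution. Its boundary values are bounded in $C^1$ uniformly in $J$, because the partial sums of $\sum j^{-1}\sin j\theta$ are uniformly bounded. But $|\zeta_x(0,0)|\geq\omega\log J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
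We return to the original variables and write $Y=(y,z)$. Let $\theta$ be smooth and non-decreasing, with $\theta(t)=t$ near $0$ and $\theta(t)=1$ for $t\geq1$. For small $\kappa>0$, let $\Psi(Y)=\theta(|Y|^2/\kappa^2)\,Y$ near the origin, and extend $\Psi-\Id$ periodically. The Jacobian of $\Psi$ is $\theta(\theta+2t\theta')$, evaluated at $t=|Y|^2/\kappa^2$, and it is positive for $Y\neq0$. Put $\phi_0=\bar\phi(0,\Psi(\cdot))$. In each cell, $\phi_0-\bar\phi(0,\cdot)$ is supported in a disc of radius $\kappa$, and its derivatives of order $j$ are $O(\kappa^{1-j})$. So it is $O(\kappa^{1-\alpha})$ in $C^\alpha$ and $O(\kappa^{2-s})$ in $H^s$, for $0\le s<2$.

Add to $\bar H$ an arbitrarily small linear function, so that the sum $H$ has a non-zero gradient at $\phi_0(0)$. Then, near $Y=0$,
\begin{equation}\label{eq:cubic}
H(\phi_0(Y))=H(\phi_0(0))+|Y|^2\,l\cdot Y+O(|Y|^6),\qquad l\neq0 .
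\end{equation}
Suppose that $\phi\in C^2(\overline D)$ is a solution, and let $\omega$ be its vorticity. On $x=0$, the tangential derivatives of $\phi$ of first and second order are $O(|Y|^2)$ and $O(|Y|)$. Hence, on $x=0$,
$$v_1=O(|Y|^4),\qquad v_2,v_3=O(|Y|^2),\qquad\omega_1=\partial_yv_3-\partial_zv_2=O(|Y|).$$
The Euler equation says that $v\times\omega$ is the gradient of $H\circ\phi$. Its tangential components give
$$\partial_y(H\circ\phi_0)=v_3\omega_1-v_1\omega_3=O(|Y|^3),\qquad\partial_z(H\circ\phi_0)=v_1\omega_2-v_2\omega_1=O(|Y|^3).$$
This contradicts \eqref{eq:cubic}.
\end{proof}

\appendix

\section*{Appendix: Vector-valued Besov spaces}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Let $\Delta_j$, $j\geq0$, be a Littlewood--Paley decomposition on $\TT$. Let $\bE_\bullet$ be a Banach space $\bE$ with a family of norms $\|\cdot\|_\lambda$, $\lambda\geq1$, such that
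$$\|z\|_\lambda\le\|z\|_{\lambda'}\le(\lambda'/\lambda)\|z\|_\lambda\qquad\text{for }\lambda\le\lambda' .$$
The space $B^s_r(\bE_\bullet)$ consists of the $\bE$-valued distributions $z$ on $\TT$ for which the sequence
$$2^{js}\,\big\|\,\|\Delta_jz\|_{2^j}\big\|_{L^r(\TT)},\qquad j\geq0,$$
belongs to $\ell^r$. When the norm does not depend on $\lambda$ we write $B^s_r(\bE)$, and we omit $\bE$ when it is finite-dimensional.

We have $B^s_\infty(\bE)=C^s(\TT;\bE)$ for non-integer $s>0$, and $B^s_2=H^s(\TT)$. Moreover $L^r(\TT;\bE)\subset B^s_r(\bE)$ for $s<0$. If $\bF$ embeds compactly in $\bE$, then $B^{s+1}_r(\bF)$ embeds compactly in $B^s_r(\bE)$, since the truncations in frequency are compact and converge in operator norm. The two facts below are standard in kind (see \cite{Am,BCD}). We include the proofs because the norms depend on $\lambda$ and the spaces need not be reflexive.

\begin{prop}\label{prop:prod}
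A bounded bilinear map $\bE_1\times\bE_2\to\bE_3$ induces a bounded map $B^\alpha_\infty(\bE_1)\times B^s_r(\bE_2)\to B^s_r(\bE_3)$ if $|s|<\alpha$, and also if $(s,r)=(\alpha,\infty)$.
\end{prop}

\begin{proof}
The last case is the product rule for H\"older functions. Otherwise, let $y$ and $z$ have norm one, and use Bony's decomposition of $yz$. The sum of the terms $\Delta_iy\,\Delta_jz$ with $i\ll j$ is bounded in $B^s_r$, because $y$ is bounded. For fixed $i$, the terms with $j\ll i$ have frequencies comparable to $2^i$, and their sum has $L^r$ norm $O((1+i)2^{i(\max(-s,0)-\alpha)})$. After multiplication by $2^{is}$ this is summable, as $s<\alpha$. The terms with $|i-j|=O(1)$ have frequencies $O(2^j)$ and $L^r$ norm $O(2^{-j(s+\alpha)})$. Since $s+\alpha>0$, their sum lies in $B^{s+\alpha}_{r,\infty}\subset B^s_r$.
\end{proof}

A smooth function $Q(a,k)$ on $\TT\times\RR^2$, with values in the bounded operators $\bE\to\bF$, is a \emph{symbol of order $\nu$} from $\bE_\bullet$ to $\bF_\bullet$ if
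\begin{equation}\label{eq:symb}
\|\partial_a^\gamma\partial_k^{\gamma'}Q(a,k)z\|_\lambda\le C_{\gamma,\gamma'}\,\lambda^{\nu-|\gamma'|}\|z\|_\lambda,\qquad\lambda=\max(1,|k|),
\end{equation}
for all multi-indices $\gamma$ and $\gamma'$.

\begin{prop}\label{prop:psido}
If $Q$ is a symbol of order $\nu$, then $\Op(Q)z=\sum_k\ee^{ik\cdot a}Q(a,k)\widehat z(k)$, where $k$ runs over the dual lattice, defines a bounded operator $B^{s+\nu}_r(\bE_\bullet)\to B^s_r(\bF_\bullet)$ for all $s$ and $r$.
\end{prop}

\begin{proof}
Suppose first that $Q$ does not depend on $a$. On the $j$th block, $\Op(Q)$ is the convolution with the inverse Fourier transform of a dyadic piece of $Q$. By integration by parts, the operator norm of this kernel for the norms $\|\cdot\|_{2^j}$ is at most $C2^{j(\nu+2)}(1+2^j|a|)^{-3}$. Its integral over $\RR^2$ is $O(2^{j\nu})$, and the claim follows from Young's inequality.

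In general we expand $Q=\sum_l\ee^{il\cdot a}Q_l(k)$. The constants in \eqref{eq:symb} for $Q_l$ decay faster than any power of $|l|$. The norm of the multiplication by $\ee^{il\cdot a}$ on $B^s_r(\bF_\bullet)$ grows at most polynomially in $|l|$. Hence the series converges in operator norm.
\end{proof}

\end{document}
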